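\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{{\rm Mod}}
\newcommand{\PMod}{{\rm PMod}}
\newcommand{\lk}{{\rm Lk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cali}{\mathcal{I}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\call}{\mathcal{L}}

\begin{document}

\title[The co-Hopfian property of normal subgroups]{The co-Hopfian property of normal subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a normal subgroup of the mapping class group of a closed orientable surface. Suppose that $N$ contains a partial pseudo-Anosov element whose support has connected complement and carries less than half of the Euler characteristic. We show that any injective homomorphism from a finite index subgroup of $N$ into $N$ is a conjugation, so that all these subgroups are co-Hopfian. The bound is optimal, and a conjecture of Brendle and Margalit follows. Under a stronger bound, we also describe all injective homomorphisms into the extended mapping class group. Versions of both results hold for surfaces with boundary.
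\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $S=S_{g,p}$ denote a compact, connected and oriented surface with genus $g$ and $p$ boundary components. We write $\Mod^*(S)$ for its extended mapping class group, where isotopies need not fix the boundary. We write $\PMod(S)$ for the subgroup preserving the orientation and each boundary component. A group is {\it co-Hopfian} if it is isomorphic to none of its proper subgroups. Extending a theorem of Ivanov \cite{iva-aut}, Irmak \cite{irmak1} proved that when $S$ is closed and $g\geq 3$, any injective homomorphism from a finite index subgroup of $\Mod^*(S)$ into $\Mod^*(S)$ is a conjugation. Such a subgroup is therefore co-Hopfian.

Similar results are known for a few normal subgroups of infinite index. The {\it Johnson kernel} $\calk(S)$ is generated by the Dehn twists about separating curves, and the {\it Torelli group} $\cali(S)$ is generated by these twists and the bounding pair maps. Following work of Farb--Ivanov \cite{farb-ivanov} and Brendle--Margalit \cite{bm}, Kida \cite{kida-cohop} proved the following for $g\geq 3$, and for most surfaces of genus one or two: if $N$ is $\calk(S)$ or $\cali(S)$, then any injective homomorphism from a finite index subgroup of $N$ into $N$ is a conjugation. In \cite{kida-inj} he treated homomorphisms from finite index subgroups of $\calk(S)$ into $\cali(S)$. Surface braid groups are treated in \cite{ky}. These proofs use the Dehn twists in the group, and a general normal subgroup contains none.

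For general normal subgroups, the known results concern isomorphisms. When $S$ is closed, Brendle--Margalit \cite{bm-meta} attach to a normal subgroup $N$ of $\Mod^*(S)$ a number $\hat g(N)$, which is roughly the least genus of a subsurface with connected boundary supporting an element of $N$. They prove that if $g\geq 3\hat g(N)+1$, then the automorphism group and the abstract commensurator of $N$ are both $\Mod^*(S)$. They conjecture that $g\geq 2\hat g(N)+1$ suffices (Conjecture 1.5 in \cite{bm-meta}). McLeay \cite{mcleay} extends their theorem to punctured surfaces. For the Johnson filtration and $g\geq 4$, the same conclusion was announced by Bridson, Pettet and Souto (see \cite{bm-meta}).

In this paper we describe injective homomorphisms for general normal subgroups. By a {\it region} we mean an essential subsurface of $S$ such that it and its complement are both connected and of negative Euler characteristic. Given a subgroup $N$ of $\Mod^*(S)$, we say that a region is {\it $N$-large} if it is the support of a partial pseudo-Anosov element of $N$.

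\begin{thm}\label{thm-main}
Let $S=S_{g,p}$, and let $N$ and $M$ be subgroups of $\Mod^*(S)$ normalized by $\PMod(S)$. Let $Y$ be an $N$-large region disjoint from $\partial S$, and put $\rho=|\chi(Y)|$. Assume one of the following two conditions:
\begin{enumerate}
\item[(a)] $g\geq \rho+2$, and $|\chi(Z)|\geq \rho$ for any $M$-large region $Z$;
\item[(b)] $g\geq 3\rho$.
\end{enumerate}
Then any injective homomorphism from a finite index subgroup of $N$ into $M$ is the conjugation by a unique element of $\Mod^*(S)$.
\end{thm}

Condition (b) allows $M=\Mod^*(S)$. For closed surfaces, condition (a) with $M=N$ gives the following.

\begin{cor}\label{cor-closed}
Let $S$ be closed, and let $N$ be a subgroup of $\Mod^*(S)$ normalized by $\PMod(S)$.
\begin{enumerate}
\item If some $N$-large region $Y$ satisfies $|\chi(Y)|<|\chi(S)|/2$, then for any finite index subgroup $\Gamma$ of $N$, any injective homomorphism from $\Gamma$ into $N$ is the conjugation by a unique element of $\Mod^*(S)$. In particular, $\Gamma$ is co-Hopfian.
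\item If $N$ is normal in $\Mod^*(S)$ and $g\geq 2\hat g(N)+1$, then the hypothesis of (i) holds, and the natural maps $\Mod^*(S)\to {\rm Aut}(N)\to {\rm Comm}(N)$ are isomorphisms.
\end{enumerate}
\end{cor}

Assertion (ii) is the conjecture of Brendle--Margalit. The inequality in assertion (i) is optimal for every $g\geq 3$, by examples of Clay--Mangahas--Margalit \cite{cmm} (see Remark \ref{rem-sharp}). The next corollary applies to each term of the lower central series and the derived series of $\cali(S)$ and of $\calk(S)$. When $S$ is closed, it also applies to each term of the Johnson filtration.

\begin{cor}\label{cor-johnson}
Let $S=S_{g,p}$, and let $N$ be a subgroup of $\cali(S)$ normalized by $\PMod(S)$ such that $\calk(S)/(\calk(S)\cap N)$ has no non-abelian free subgroup. Let $\Gamma$ be a finite index subgroup of $N$.
\begin{enumerate}
\item If $g\geq 4$, then any injective homomorphism from $\Gamma$ into $\cali(S)$ is the conjugation by an element of $\Mod^*(S)$. In particular, $\Gamma$ is co-Hopfian.
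\item If $g\geq 6$, then the same holds for any injective homomorphism from $\Gamma$ into $\Mod^*(S)$.
\end{enumerate}
\end{cor}

For $g\geq 4$, assertion (i) contains the theorems of \cite{kida-cohop} and \cite{kida-inj} on injective homomorphisms. Their cases with $g\leq 3$ are not recovered here. We do not know whether condition (b) can be relaxed to $g\geq \rho+2$.

As in \cite{bm-meta}, we pass from group elements to their supports. We then compare Euler characteristics along chains of regions, and find a range in which removing an arc from a region corresponds to removing an arc from its image. This yields a map between graphs of arcs. Its analysis is modeled on that of the graph $\mathcal{D}$ in \cite{kida-cohop}, with square grids in place of bi-infinite lines.

Section \ref{sec-pre} fixes terminology and collects the results we quote. Section \ref{sec-l} introduces the graph $\call$ and proves a rigidity property of it. In Section \ref{sec-const}, we associate to an injective homomorphism a map $\Phi$ from regions to subsurfaces. In Section \ref{sec-simp}, we show that $\Phi$ induces simplicial maps on $\call$. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, and the corollaries in Section \ref{sec-cor}.

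\section{Preliminaries}\label{sec-pre}

\subsection{Terminology}

Unless otherwise stated, curves are simple and non-peripheral, and arcs are simple and properly embedded. An isotopy of arcs may move their ends along the boundary. We write $t_e$ for the left Dehn twist about a curve $e$. A {\it handle} is a surface homeomorphic to $S_{1,1}$.

Fix a hyperbolic metric on $S$ with geodesic boundary. Let $\sigma$ be a possibly empty union of disjoint simple closed geodesics. A component of $S\setminus(\sigma\cup\partial S)$ is called a {\it domain}, and the closure of a union of such components is called a {\it subsurface}. We always use these geodesic representatives, so that inclusion up to isotopy is actual inclusion. The {\it rank} of a subsurface $U$ is $r(U)=|\chi(U)|$. It is the area of $U$ divided by $2\pi$. For $U\subset V$, we denote by $V\ominus U$ the closure of $V\setminus U$. We put $U^c=S\ominus U$ and call $U\cap U^c$ the {\it frontier} of $U$.

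Any geodesic arc in $U$ is essential. For an essential arc $s$ in $U$, let $U-s$ be the subsurface obtained by cutting $U$ along $s$, discarding annuli and straightening. It has rank $r(U)-1$ and contains every subsurface of $U$ disjoint from $s$. Hence
\begin{equation}\label{eq-cut}
L\subset U,\quad L\cap s=\emptyset,\quad r(L)=r(U)-1\quad\Longrightarrow\quad L=U-s.
\end{equation}

A region $U$ has {\it type} $(h,k)$ if $U$ has genus $h$ and $U^c$ has genus $k$. Its frontier then has $g-h-k+1$ components, and $r(U)=g-1+h-k$ if $U$ is disjoint from $\partial S$. The $\PMod(S)$-orbit of a region is determined by its type and the components of $\partial S$ in it.

\begin{lem}\label{lem-chain}
Suppose that regions of type $(h,k)$ disjoint from $\partial S$ exist. If $h'\geq h$ and $k'\leq k$, then any region of type $(h',k')$ is joined to one of them by a decreasing sequence of regions in which the rank drops by one at each step.
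\end{lem}

\begin{proof}
First cut along arcs joining the frontier to the components of $\partial S$ in the region. Next cut along $h'-h$ non-separating arcs, each having both ends on one boundary component. Finally cut along $k-k'$ arcs, each joining distinct boundary components.
\end{proof}

We also use the following fact.

\smallskip
\noindent (A) In a connected surface, any two arcs joining two given boundary components are connected by a sequence of such arcs in which consecutive ones are disjoint.
\smallskip

Indeed, if $x$ crosses $y$, follow $x$ from the first component until it meets $y$, and then follow $y$ to the second component. The resulting arc can be made disjoint from $y$, and it crosses $x$ fewer times than $y$ does.

\subsection{Subgroups of the mapping class group}

Let $\Mod(S)[3]$ be the kernel of the action of $\PMod(S)$ on $H_1(S;\Z/3\Z)$. We recall the following from \cite{iva-book}. An element of $\Mod(S)[3]$ preserving a multicurve preserves each of its curves and each complementary domain. A subgroup $G$ of $\Mod(S)[3]$ has a canonical multicurve $\sigma(G)$, invariant under the normalizer of $G$, such that the restriction of $G$ to each complementary domain satisfies one of the following: it is trivial; it is generated by a pseudo-Anosov element; or it contains two independent pseudo-Anosov elements. In the last case we call the domain an {\it active domain} of $G$. Let $G''$ denote the second derived subgroup of $G$.

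\begin{lem}\label{lem-active}
Let $G_1$ and $G_2$ be subgroups of $\Mod(S)[3]$.
\begin{enumerate}
\item If $G_1<G_2$, then each active domain of $G_1$ lies in an active domain of $G_2$.
\item If $G_1$ and $G_2$ commute, then their active domains are disjoint.
\item Each element of $G_1''$ is supported in the union of the active domains of $G_1$.
\end{enumerate}
\end{lem}

\begin{proof}
If an element restricts to a pseudo-Anosov element on a domain $D$, then no non-trivial power of it fixes a curve meeting $D$. Let $D$ be an active domain of $G_1$. In (i), it follows that $D$ misses $\sigma(G_2)$, and the restriction of $G_2$ to the domain containing $D$ is non-abelian. In (ii), each element of $G_2$ preserves $D$ and commutes there with two independent pseudo-Anosov elements. It thus has a power fixing all curves in the closure of $D$, so no active domain of $G_2$ meets $D$. For (iii), each element of $[G_1,G_1]$ is the product of an element supported in the active domains and a multitwist along $\sigma(G_1)$, and the multitwist commutes with $G_1$.
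\end{proof}

The proof of the second assertion below is the commutator trick of \cite{bm-meta}.

\begin{lem}\label{lem-large}
Let $N$ be normalized by $\PMod(S)$, and let $U$ be a region. If $N$ has an element supported in $U$ whose restriction has infinite order in $\Mod^*(U)$, then $U$ is $N$-large. In particular, $U$ is $N$-large if it contains an $N$-large region or an active domain of a subgroup of $N\cap \Mod(S)[3]$.
\end{lem}

\begin{proof}
Let $G$ consist of the elements of $N\cap\Mod(S)[3]$ supported in $U$. Twists about curves in $U$ normalize $G$, so $\sigma(G)$ misses the interior of $U$. The group $G$ acts non-trivially on the complementary domain containing this interior, and hence has an element that is pseudo-Anosov there. Since $G$ fixes $\partial U$, the domain is the interior of $U$.

If $\gamma\in N$ is pseudo-Anosov on a domain $D\subset U$ and $e$ is a curve in $D$, then $[\gamma,t_e]=t_{\gamma e}t_e^{-1}$ belongs to $N$. It is supported in $U$ and has infinite order there.
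\end{proof}

\begin{lem}\label{lem-central}
Let $N$ be normalized by $\PMod(S)$, let $U$ be $N$-large, and let $G$ consist of the elements supported in $U$ of a finite index subgroup of $N\cap \Mod(S)[3]$. Then the interior of $U$ is an active domain of $G''$. Any element of $\Mod^*(U)$ commuting with the restriction of $G$ fixes every curve in $U$.
\end{lem}

\begin{proof}
The group $G$ contains a power of each $\PMod(U)$-conjugate of some pseudo-Anosov element of $U$. The attracting points of these conjugates are dense in the space of projective measured laminations on $U$, since $\PMod(U)$ acts minimally on it \cite{flp}. This proves the second assertion. Large powers of two independent conjugates generate a free group of rank two whose non-trivial elements are pseudo-Anosov on $U$. This proves the first.
\end{proof}

A mapping class of a connected surface $U$ which fixes every curve preserves the orientation, and it is trivial unless $U$ is $S_{0,4}$, $S_{1,1}$, $S_{1,2}$ or $S_{2,0}$. Here $U$ is assumed to have negative Euler characteristic and not to be a pair of pants.

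\subsection{Known results}

Let $F$ be a connected surface of genus $h\geq 1$ with $q$ boundary components. The group $\PMod(F)$ is generated by the twists about the following non-separating curves (see Section 4.4 of \cite{fm}, and \cite{lp}), which we call a {\it standard system}:
\begin{itemize}
\item a chain $m_0,b_1,c_1,b_2,\ldots,c_{h-1},b_h$;
\item if $h\geq 2$, a curve meeting $b_2$ once, missing the other curves, and bounding a pair of pants with $m_0$ and $c_1$;
\item curves $m_1,\ldots,m_{q-1}$ meeting $b_1$ once and missing the other curves, such that $m_{i-1}$ and $m_i$ bound a pair of pants with a component of $\partial F$.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.1]{irmak-edge}}]\label{thm-irmak}
Let $g\geq 2$, and let $\theta$ be a map from the set of non-separating curves in $S_{g,p}$ into itself. If $\theta$ sends any two distinct disjoint curves to distinct disjoint curves, then it is induced by an element of $\Mod^*(S_{g,p})$.
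\end{thm}

The next lemma is a variant of Putman's idea in \cite{putman-conn}.

\begin{lem}\label{lem-propagate}
Let $E$ be a standard system in $F$, and let $\tau$ be a map from the set of non-separating curves in $F$ into a group $G$. If the equality
\begin{equation}\label{eq-tau}
\tau(t_e^{\pm 1}d)=\tau(e)^{\pm 1}\tau(d)\tau(e)^{\mp 1}
\end{equation}
holds whenever $(e,d)$ is a $\PMod(F)$-translate of a pair of curves in $E$, then it holds for all $e$ and $d$. In addition, let $\phi$ be a map from an orbit $\PMod(F)x_0$ into a $G$-set. If the equality
\begin{equation}\label{eq-phi}
\phi(t_e^{\pm 1}x)=\tau(e)^{\pm 1}\phi(x)
\end{equation}
holds whenever $(e,x)$ is a translate of a pair $(e_0,x_0)$ with $e_0\in E$, then it holds for all $e$ and $x$.
\end{lem}

\begin{proof}
For a word $u$ in the twists $t_e$ with $e\in E$, let $u'$ be the same word in the $\tau(e)$. Since $ut_e^{\pm 1}=t_{ue}^{\pm 1}u$, induction on the length of $u$ gives $\tau(ud)=u'\tau(d)u'^{-1}$ for $d\in E$, and $\phi(ux_0)=u'\phi(x_0)$. By transitivity, the same equalities hold for all $d$ and all $x$. Write an arbitrary $e$ as $ve_0$ with $e_0\in E$. The word $u=vt_{e_0}^{\pm 1}v^{-1}$ represents $t_e^{\pm 1}$ and satisfies $u'=\tau(e)^{\pm 1}$.
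\end{proof}

\section{Graph $\call$}\label{sec-l}

In this section, $X$ is a compact, connected and oriented surface of positive genus with $\chi(X)\leq -3$, and $\partial$ is a component of $\partial X$. We let $X'$ be a compact orientable surface each of whose components has non-empty boundary and negative Euler characteristic.

Let $x$ be a non-separating arc in $X$ or $X'$ with both ends on one boundary component. A regular neighborhood of the union of $x$ and that component is a pair of pants. We call its other two boundary curves the {\it sides} of $x$. The isotopy class of $x$ is called a {\it loop} if the two sides are not isotopic, which is automatic unless the component of the surface containing $x$ is a handle. A loop is determined by its sides and the boundary component containing its ends.

\medskip
\noindent {\bf Graph $\call$.} The vertices of $\call(X')$ are the loops in $X'$. Two loops are adjacent if they are disjoint and their ends alternate along a boundary component. The graph $\call(X,\partial)$ is defined in the same way from the loops in $X$ with ends on $\partial$.
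\medskip

Let $c$ be a loop with sides $e_1$ and $e_2$, and let $\lk(c)$ be the set of loops adjacent to $c$. The ends of $c$ divide a boundary component into intervals $I_1$ and $I_2$. In the surface cut along $c$, the interval $I_i$ lies on a boundary component $\partial_i$ parallel to $e_i$, and $\lk(c)$ is the set of arcs from $I_1$ to $I_2$. For $x\in\lk(c)$, let $\bar x$ be the class obtained by allowing the ends to move over the whole of $\partial_1$ and $\partial_2$. We call the fibers of the map $x\mapsto \bar x$ the {\it fibers} of $\lk(c)$.

\begin{prop}\label{prop-l}
Let $\phi\colon \call(X,\partial)\to\call(X')$ be an injective simplicial map. Suppose that for any $c$, two loops of $\lk(c)$ lie in the same fiber if and only if their images lie in the same fiber of $\lk(\phi(c))$. Then $|\chi(X')|\geq |\chi(X)|$. If equality holds, then $\phi$ is induced by an embedding of $X$ into $X'$ whose complement consists of annuli.
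\end{prop}

We fix $\phi$ as in the proposition and write $x'$ for $\phi(x)$.

\subsection{Links}

For $v=(v_1,v_2)\in\Z^2$, put $T^v=t_{e_1}^{v_1}t_{e_2}^{v_2}$. This defines a free action of $\Z^2$ on $\lk(c)$ whose orbits are the fibers. Orient $\partial_i$ so that $t_{e_i}$ moves an end once around $\partial_i$ in the positive direction. The induced orientations of $I_1$ and $I_2$ come from a single orientation of the original boundary component. Two disjoint loops of $\lk(c)$ are therefore adjacent exactly when their ends occur in the same order on $I_1$ and on $I_2$. Sliding ends across the two copies of $c$, we obtain the following.

\begin{enumerate}
\item[(L1)] The loops $x$ and $T^vx$ are adjacent if and only if $v=\pm(1,0)$ or $v=\pm(0,1)$.
\item[(L2)] Let $\bar x$ and $\bar y$ be distinct and disjoint, and fix $x$. The fiber over $\bar y$ has a unique loop $y$ which is disjoint from $x$ and comes after $x$ on both intervals. We then write $x\prec y$. The loops of this fiber disjoint from $x$ are the $T^vy$ with $v\in\{0,1\}^2$, and $x$ precedes $T^vy$ on $I_i$ exactly when $v_i=0$. Among them, $y$ and $T^{(1,1)}y$ are the ones adjacent to $x$.
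\end{enumerate}

\begin{lem}\label{lem-grid}
For each loop $c$ of $\call(X,\partial)$, we can number the sides of $c'$ and orient $X'$ so that $\phi(T^vx)=T^v\phi(x)$ for any $x\in\lk(c)$ and $v\in\Z^2$. With these choices, $\phi$ sends disjoint loops in distinct fibers of $\lk(c)$ to disjoint loops, and preserves the order of their ends on each $I_i$.
\end{lem}

\begin{proof}
Start with any numbering and orientation. By (L1), each fiber spans a square grid. An injective simplicial map between two such grids is an isomorphism, since they are connected and 4-regular. Hence $\phi(T^vx)=T^{Bv}x'$ for a signed permutation matrix $B=B_{\bar x}$.

Let $x\prec y$. For every $v$, the loops $T^vx$ and $T^vy$ are adjacent, so $x'$ is adjacent to $T^{(B_{\bar y}-B_{\bar x})v}y'$. By (L2), this forces $B_{\bar x}=B_{\bar y}$. By (A), $B$ does not depend on $\bar x$. A pair $x\prec y$ exists because $X$ cut along $c$ is not a pair of pants. Since $y'$ and $T^{B(1,1)}y'$ are both adjacent to $x'$, we have $B(1,1)=\pm(1,1)$. Exchanging the sides of $c'$ and reversing the orientation if necessary, we make $B$ the identity.

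By (L2), the relation $\prec$, disjointness and the order on each $I_i$ are all expressed in terms of adjacency and the action of $\Z^2$. They are thus preserved.
\end{proof}

For a side $e$ of $c$, Lemma \ref{lem-grid} provides a left or right Dehn twist $\tau_c(e)$ about a side of $c'$ with
\[\phi(t_e^nx)=\tau_c(e)^n\phi(x)\quad \textrm{for any } x\in \lk(c)\textrm{ and } n\in\Z.\]
If $H$ is an embedding into $X'$, we write $Ht_eH^{-1}$ for the corresponding twist about $H(e)$.

\begin{lem}\label{lem-ribbon}
Let $\alpha$ be a set of disjoint loops in distinct fibers of $\lk(c)$, and let $R$ be a regular neighborhood of $\partial\cup c\cup\alpha$. Then there is an embedding $H\colon R\to X'$ with $H(x)=x'$ and $\tau_x(d)=Ht_dH^{-1}$ for any $x\in\alpha\cup\{c\}$ and any side $d$ of $x$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-grid}, the images of these loops are disjoint and their ends occur in the same order. This gives an orientation-preserving embedding $H$, and the assertion on twists holds for $x=c$. Let $x\in\alpha$. The maps $H$ and $\phi$ agree on the fiber of $\lk(c)$ containing $x$. The loop $t_dc$ is adjacent to $c$ by (L1) and lies in a regular neighborhood of $\partial\cup c\cup x$, so it belongs to this fiber. Hence $\tau_x(d)c'=Ht_dH^{-1}c'$. Both twists are about sides of $x'$, and $\Z^2$ acts freely on $\lk(x')$. They are therefore equal.
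\end{proof}

\subsection{Dehn twists}

Let $e$ be a non-separating curve in $X$. A {\it stick} for $e$ is an arc from $\partial$ to $e$ meeting $e$ only at its end. Going out along a stick $u$, around $e$ and back gives a loop $c_u$ having $e$ as a side, and any such loop arises in this way. Two disjoint sticks $u$, $v$ reaching $e$ from opposite directions can be joined to form a loop which meets $e$ once and is adjacent to both $c_u$ and $c_v$. Any loop meeting $e$ once arises in this way.

\begin{lem}\label{lem-equiv}
The twist $\tau(e)=\tau_c(e)$ does not depend on $c$. The equality $\phi(t_ex)=\tau(e)\phi(x)$ holds for any non-separating curve $e$ and any loop $x$ of $\call(X,\partial)$.
\end{lem}

\begin{proof}
Let $u$ and $v$ be disjoint sticks from opposite directions, and let $x$ be the loop they form. We have $\tau_{c_u}(e)^nx'=\tau_{c_v}(e)^nx'$ for all $n$, and $x'$ crosses both twisting curves. Hence $\tau_{c_u}(e)=\tau_{c_v}(e)$. Any two disjoint sticks from the same direction are disjoint from a common stick from the opposite direction, because every component of their complement in $X\setminus e$ meets $\partial$. The first assertion now follows from (A). Let $\theta(e)$ denote the twisting curve of $\tau(e)$.

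Equality (\ref{eq-phi}) holds if $x$ meets $e$ once, by the above description of such loops. Suppose that $x$ is disjoint from $e$. Since $e$ is non-separating, some $y\in\lk(x)$ meets $e$ once. All $t_e^ny$ are adjacent to $x$, so all $\tau(e)^ny'$ are disjoint from $x'$. As $y'$ crosses $\theta(e)$, the loop $x'$ is disjoint from $\theta(e)$. Thus (\ref{eq-phi}) holds in this case as well.

We next check (\ref{eq-tau}) when $e$ and $d$ meet at most once. If they are disjoint, then $d$ is a side of a loop $c$ disjoint from $e$. Hence $c'$ and its side $\theta(d)$ are disjoint from $\theta(e)$, and the two twists commute. Suppose that $e$ and $d$ meet once. Choose disjoint sticks for $d$ from opposite directions which avoid $e$. They define distinct loops $c_1$, $c_2$, each meeting $e$ once, with a common adjacent loop. The loops $c_1'$ and $c_2'$ are then distinct and have their ends on the same boundary component, so $\theta(d)$ is their only common side. The curve $\theta(t_e^{\pm 1}d)$ is a side of both loops $\phi(t_e^{\pm 1}c_i)=\tau(e)^{\pm 1}c_i'$. It is therefore $\tau(e)^{\pm 1}\theta(d)$. Two curves meeting once are sides of adjacent loops, so their twists under $\tau$ have the same handedness by Lemma \ref{lem-ribbon}. This applies to $e$ and $d$, and to $e$ and $t_e^{\pm 1}d$. We obtain (\ref{eq-tau}).

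Finally, take a standard system $E$ in $X$. A stick from $\partial$ to the first curve of $E$ that it meets defines a loop $x_0$ meeting each curve of $E$ at most once. Lemma \ref{lem-propagate} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop-l}}

In Lemma \ref{lem-ribbon}, choose $\alpha$ so that the arcs $\bar x$ with $x\in \alpha$ form a maximal system of disjoint, non-isotopic arcs from $\partial_1$ to $\partial_2$. By maximality, each component of $X\setminus R$ is of one of two kinds:
\begin{itemize}
\item a disk whose boundary runs along $\alpha$ four times;
\item an annulus with one boundary circle in $\partial X$ and the other running along two distinct arcs of $\alpha$, once each.
\end{itemize}
The image under $H$ of the latter circle bounds no disk outside $H(R)$, since otherwise two loops of $\phi(\alpha)$ would lie in the same fiber. Thus $X'\setminus H(R)$ has no more disks than $X\setminus R$, and $\chi(X')\leq\chi(X)$.

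Suppose that equality holds. Then the disks correspond to each other, and all other components of $X'\setminus H(R)$ are annuli. Hence $H$ extends to an embedding of $X$ whose complement consists of annuli.

Collapse $\partial$ to a point, and consider the point-pushing subgroup of the group of mapping classes fixing $\partial X\setminus \partial$ pointwise (Section 4.2 of \cite{fm}). The push along a loop with sides $d_1$, $d_2$ is $(t_{d_1}t_{d_2}^{-1})^{\pm 1}$. The loops of $\alpha\cup\{c\}$ generate the fundamental group. For an arbitrary loop $x$ with sides $d_1$, $d_2$, the element $w=t_{d_1}t_{d_2}^{-1}$ is therefore a word in twists about sides of loops of $\alpha\cup\{c\}$. Lemmas \ref{lem-ribbon} and \ref{lem-equiv} give
\[x'=\phi(wx)=HwH^{-1}x'.\]
An arc fixed by a multitwist is disjoint from its curves, so $x'$ misses $H(d_1)$ and $H(d_2)$. The ends of $x'$ lie on $H(\partial)$, because Lemma \ref{lem-equiv} shows that $x'$ is the image of $c'$ under a product of twists. Hence $x'=H(x)$. \qed

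\section{Construction of $\Phi$}\label{sec-const}

From here to the end of Section \ref{sec-proof}, we use the notation of Theorem \ref{thm-main}. We fix a finite index subgroup $\Gamma$ of $N$ and an injective homomorphism $f\colon\Gamma\to M$. ``Large'' means $N$-large, and $(h,k)$ denotes the type of $Y$. Either of conditions (a), (b) implies $g\geq \rho+2$, so $k-h=g-1-\rho\geq 1$.

For a large region $U$, let $\Gamma_U$ consist of the elements $\gamma\in\Gamma$ supported in $U$ such that $\gamma$ and $f(\gamma)$ both lie in $\Mod(S)[3]$. Let $A(U)$ be the closure of the union of the active domains of $f(\Gamma_U)$.

\begin{lem}\label{lem-a}
Let $U$ and $V$ be large regions. Then $A(U)$ is non-empty, and $U\subset V$ implies $A(U)\subset A(V)$. The interiors of $A(U)$ and $A(V)$ are disjoint if and only if those of $U$ and $V$ are.
\end{lem}

\begin{proof}
We use Lemmas \ref{lem-active} and \ref{lem-central}. The group $f(\Gamma_U)''$ is non-trivial, so $A(U)\neq\emptyset$. Monotonicity follows from Lemma \ref{lem-active} (i). If $U$ and $V$ have disjoint interiors, then $f(\Gamma_U)$ and $f(\Gamma_V)$ commute, and their active domains are disjoint. Conversely, if these domains are disjoint, then $f(\Gamma_U)''$ and $f(\Gamma_V)''$ commute. So do $\Gamma_U''$ and $\Gamma_V''$, of which the interiors of $U$ and $V$ are active domains.
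\end{proof}

\begin{defn}
A region $U$ is {\it balanced} if $U$ and $U^c$ are both large. In this case, we define $\Phi(U)$ as the union of $A(U)$ and those components of $A(U)^c$ that contain no active domain of $f(\Gamma_{U^c})$. We put $\delta(U)=r(\Phi(U))-r(U)$.
\end{defn}

By construction, each component of $\Phi(U)$ contains an active domain of $f(\Gamma_U)$, and each component of $\Phi(U)^c$ contains an active domain of $f(\Gamma_{U^c})$.

\begin{lem}\label{lem-Phi}
Let $U$ and $V$ be balanced regions.
\begin{enumerate}
\item We have $\Phi(\gamma U)=f(\gamma)\Phi(U)$ for any $\gamma\in\Gamma$.
\item We have $U\subset V$ if and only if $\Phi(U)\subset\Phi(V)$. In particular, $\Phi$ is injective, and $\delta(U)\leq\delta(V)$ if $U\subset V$ and $r(V)=r(U)+1$.
\item We have $\delta(U)+\delta(U^c)\leq 0$.
\item If $U\subset V$ and $r(\Phi(V))=r(\Phi(U))+1$, then $\Phi(V)\ominus\Phi(U)$ is a pair of pants. It has a boundary component in $\Phi(U)$ and another in $\partial\Phi(V)$.
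\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows from $\Gamma_{\gamma U}=\gamma\Gamma_U\gamma^{-1}$.

If $U\subset V$, then $A(U)\subset A(V)$ and $A(V^c)\subset A(U^c)$. Each component of $\Phi(V)^c$ thus lies in a component of $\Phi(U)^c$. Conversely, if $\Phi(U)\subset\Phi(V)$, then $A(U)$ and $A(V^c)$ have disjoint interiors, and $U\subset V$ by Lemma \ref{lem-a}. This proves (ii).

Each component of $\Phi(U)$ lies in a component of $A(U^c)^c$ and contains an active domain of $f(\Gamma_U)$. Hence $\Phi(U)\subset\Phi(U^c)^c$, which proves (iii).

In (iv), the subsurface $P=\Phi(V)\ominus\Phi(U)$ has rank one. If $P$ did not meet $\Phi(U)$, then $\Phi(U)$ would be a union of components of $\Phi(V)$, and so would be invariant under $f(\Gamma_V)$. By (i) and (ii), $U$ would be invariant under $\Gamma_V$. This is impossible since $\Gamma_V$ has an element that is pseudo-Anosov on $V$. In the same way, using $\Gamma_{U^c}$, we see that $P$ meets $\Phi(V)^c$. Having two boundary components at least, $P$ is a pair of pants.
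\end{proof}

\begin{lem}\label{lem-count}
Under condition (a), any region of type $(h,k)$ disjoint from $\partial S$ is balanced and satisfies $\delta\geq 0$.
\end{lem}

\begin{proof}
Let $W_0$ be such a region. By Lemma \ref{lem-chain}, there is a sequence of regions $W_0\subset\cdots\subset W_n$, with the rank increasing by one at each step, such that $W_n^c$ is a translate of $Y$. All $W_i$ are balanced, and $n=|\chi(S)|-2\rho$. We divide $S$ into the $n+2$ non-empty layers
\[\Lambda_0=\Phi(W_0),\qquad \Lambda_i=\Phi(W_i)\ominus\Phi(W_{i-1})\ \ (1\leq i\leq n),\qquad \Lambda_{n+1}=\Phi(W_n)^c.\]
We call a component of $\Lambda_i$ a {\it piece} of height $i$. The pieces are the vertices of a connected graph, two of them being joined when they share a boundary curve. Neighbors have different heights.

Call a piece {\it extremal} if its neighbors are all higher than it or all lower than it. An extremal piece is a component of some $\Phi(W_i)$ or $\Phi(W_i)^c$, and so contains an active domain of a subgroup of $M$. If it is not a cut vertex, then it is a region. It is then $M$-large by Lemma \ref{lem-large}, and has rank at least $\rho$.

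There are at least two extremal pieces that are not cut vertices. If the graph has no cut vertex, take a lowest piece and a highest one. Otherwise the graph has at least two end blocks, each containing exactly one cut vertex. In each of them, the maximum or the minimum of the height differs from the height of the cut vertex, and a piece attaining it is as required.

These two pieces have total rank at least $2\rho$, and there are at least $n$ other pieces. Since $2\rho+n=|\chi(S)|$, each layer is a single piece, and the other pieces have rank one. If $\Phi(W_0)$ is one of the two pieces, we are done. Otherwise it has rank one and contains an active domain, so it is a handle. It is then an $M$-large region, and $\rho=1$.
\end{proof}

\section{Simpliciality}\label{sec-simp}

Let $X$ be a region of positive genus with $r(X)\geq 3$, and let $\partial$ be a component of its frontier. If $X$ has type $(h',k')$ and $x$, $y$ are adjacent loops of $\call(X,\partial)$, then $X-x$ and $X-x-y$ are regions of types $(h'-1,k')$ and $(h'-1,k'+1)$, respectively. We say that $X$ is {\it tight} if $X$ and all these regions are balanced and $\delta$ takes the same value on all of them.

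\begin{prop}\label{prop-tight}
If $X$ is tight, then $\delta(X)\geq 0$. If moreover $\delta(X)=0$, then there is a homeomorphism $H_X$ from the interior of $X$ onto a domain dense in $\Phi(X)$ with the following property: for any $\gamma\in\Gamma_X$, the element $f(\gamma)$ preserves this domain and restricts to $H_X\gamma H_X^{-1}$ on it.
\end{prop}

Throughout this section $X$ is tight, and we put $X'=\Phi(X)$. For adjacent loops $x$, $y$ of $\call(X,\partial)$, we put
\[U_x=\Phi(X-x),\quad P_x=X'\ominus U_x,\quad L_{xy}=\Phi(X-x-y),\quad F_{xy}=X'\ominus L_{xy}.\]
By Lemma \ref{lem-Phi} (iv), $P_x$ and $U_x\ominus L_{xy}$ are pairs of pants. We call a component of $\partial P_x$ {\it outer} if it lies in $\partial X'$, and {\it inner} otherwise. Both kinds occur.

Let $x'$ be the geodesic arc in $P_x$, orthogonal to the boundary, which joins the two outer components, or joins the outer component to itself if there is only one. We have $U_x=X'-x'$, so the map $x\mapsto x'$ is injective. Our task is to show that it is a simplicial map into $\call(X')$.

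A geodesic arc in $P_x$ with both ends on inner components meets $x'$ once or twice. It meets $x'$ twice only if there are two inner components and both ends lie on the same one. For $y\neq x$, let $m(y,x)$ be the number of components of $y'\cap U_x$. This number is positive by (\ref{eq-cut}). A component of $y'\cap P_x$ containing an end of $y'$ misses $x'$, because both arcs are orthogonal to $\partial X'$. Hence
\begin{equation}\label{eq-m}
m(y,x)-1\leq |x'\cap y'|\leq 2(m(y,x)-1).
\end{equation}

\subsection{A bound on intersection numbers}

Fix adjacent loops $a$ and $c$. Since $X-c$ is not a pair of pants, it contains a non-peripheral curve $e$ meeting $a$ once. Put $a_i=t_e^ia$ for $i\in\Z$. Each $a_i$ is adjacent to $c$. It is also adjacent to $a_{i+1}$ by (L1), as $e$ is a side of a loop adjacent to $a$.

The region $X-a_i-a_{i+1}$ is the complement in $X$ of a regular neighborhood of $\partial\cup a\cup e$, and does not depend on $i$. The regions $X-a_i-c$ are pairwise distinct. They are permuted transitively by the powers of $t_e$, so they also differ from $X-a_0-a_1$. We put
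\[L=L_{a_0a_1},\quad F=F_{a_0a_1},\quad L_i=L_{a_ic},\quad Q_i=U_{a_i}\ominus L_i.\]
The subsurfaces $L$ and $L_i$, $i\in \Z$, are pairwise distinct. Let $\nu$ be the number of components of $c'\cap L$.

\begin{lem}\label{lem-nu}
For any $i$ and any distinct $j$, $l$, we have
\[1\leq m(c,a_i)\leq \nu\leq 1+|c'\cap a_j'|+|c'\cap a_l'|.\]
\end{lem}

\begin{proof}
Each component of $c'\cap U_{a_i}$ is an essential arc in $U_{a_i}$ missing $L_i$. By (\ref{eq-cut}), it cannot also miss $L$. This gives $m(c,a_i)\leq\nu$.

Let $s$ be one of the $\nu-1$ subarcs of $c'$ between consecutive components of $c'\cap L$. It is an essential arc in $L^c$. If it misses $a_j'$, then it misses $P_{a_j}$, and (\ref{eq-cut}) gives $U_{a_j}^c=L^c-s$. Thus $s$ cannot miss both $a_j'$ and $a_l'$.
\end{proof}

\begin{lem}\label{lem-generic}
For all but finitely many $i$, one of the following holds:
\begin{enumerate}
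\item The arcs $a_i'$ and $c'$ are disjoint.
\item We have $|a_i'\cap c'|\leq 2$, and $Q_i$ contains an essential arc $\beta$ which has both ends in $L_i$ and misses an inner component of $P_c$.
\end{enumerate}
\end{lem}

\begin{proof}
Finitely many components of $\partial L\cap U_c$ are arcs. By (\ref{eq-cut}), each of them misses $L_i$ for at most one $i$. Let $i$ be such that $L_i$ meets all of these arcs, and suppose that $a_i'$ crosses $c'$.

The arc $c'$ meets both $L$ and $a_i'$, so it crosses a component $\lambda$ of $\partial L$. Let $\beta_0$ be a component of $\lambda\cap P_c$ meeting $c'$. By the choice of $i$, if we follow $\lambda$ from either end of $\beta_0$, then we reach $L_i$ before returning to $P_c$. We obtain a subarc $\beta$ of $\lambda$ which meets $L_i$ exactly at its ends and satisfies $\beta\cap P_c=\beta_0$. As $\lambda\subset L\subset U_{a_i}$, the arc $\beta$ is an essential arc in $Q_i$.

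The components of $c'\cap U_{a_i}$ are essential arcs in $Q_i$ whose ends lie on boundary components not contained in $L_i$. In a pair of pants, two essential arcs intersect unless some boundary component contains an end of each. Hence
\[2\leq m(c,a_i)\leq |\beta\cap c'|=|\beta_0\cap c'|\leq 2,\]
where the first inequality comes from (\ref{eq-m}). It follows that $|a_i'\cap c'|\leq 2$. It also follows that $P_c$ has two inner components and that $\beta_0$ has both ends on one of them. The arc $\beta$ misses the other.
\end{proof}

The last two lemmas give $\nu\leq 5$, and so $|a'\cap c'|\leq 8$ by (\ref{eq-m}). This bound holds for every adjacent pair $a$, $c$.

\subsection{Preservation of adjacency}

\begin{lem}\label{lem-torus}
For any adjacent loops $a$ and $c$, the subsurface $F_{ac}$ is homeomorphic to $S_{1,2}$, with one boundary component in $\partial X'$ and the other in $L_{ac}$. The arc $c'$ is a loop. Its sides are the inner components of $P_c$, and they are non-separating in $F_{ac}$.
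\end{lem}

\begin{proof}
The subsurface $F_{ac}$ is the union of the pairs of pants $P_c$ and $U_c\ominus L_{ac}$. The first has a boundary component in $\partial X'$ and the second has one in $L_{ac}$. They therefore share at most two boundary curves, and it suffices to show that they share exactly two.

Consider the fiber $\{T^va\}_{v\in\Z^2}$ of $\lk(c)$. The pairs of pants $P_{T^va}$ are distinct and lie in $F_{ac}$. Thus $F_{ac}$ is not a disjoint union of two pairs of pants.

Suppose that exactly one curve is shared. Then $F_{ac}$ is homeomorphic to $S_{0,4}$, and we label its curves by slopes so that the shared curve has slope $\infty$. Each $P_{T^va}$ is cut off by a curve $\alpha_v$, and each curve occurs for at most two $v$. The curve $\alpha_v$ is a boundary component of a regular neighborhood of $(T^va)'\cup\partial X'$. By (L1) and the bound obtained above, there is a uniform bound on the intersection number of $\alpha_v$ with the shared curve, and on that of $\alpha_v$ with $\alpha_w$ for neighbors $v$, $w$ in the grid. Hence the finite slopes among the $\alpha_v$ have bounded denominators, and finite slopes of neighbors differ by a bounded amount. Take an $n\times n$ square in $\Z^2$ on which all slopes are finite. Only $O(n)$ slopes occur on it, which is absurd for large $n$.
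\end{proof}

\begin{lem}\label{lem-adj}
If $a$ and $c$ are adjacent, then so are $a'$ and $c'$.
\end{lem}

\begin{proof}
We use the notation of the previous subsection. By Lemma \ref{lem-torus}, $c'$ and all $a_i'$ have their ends on one component $\partial'$ of $\partial X'$, and $F$ is a torus with two boundary components, $\partial'$ and $\lambda=F\cap L$.

We first claim that if $i$ satisfies the conclusion of Lemma \ref{lem-generic}, then $a_i'$ and $c'$ are adjacent or have a common side. In case (ii), the only curves in $F_{a_ic}$ missing $\beta$ are the sides of $a_i'$. One of them is therefore a side of $c'$. In case (i), if the ends do not alternate, then $c'$ misses a side of $a_i'$. The only curves in $F_{a_ic}$ missing $c'$ are the sides of $c'$, and the claim follows.

We next show that only finitely many $a_i'$ share a side with $c'$. Otherwise some side $d$ of $c'$ is a side of infinitely many $a_i'$. Then $d$ is non-separating in $F$, and the other sides of these $a_i'$ are distinct curves in the four-holed sphere $F\setminus d$. Each meets $c'$ at most $2\nu$ times, by Lemma \ref{lem-nu}. Now any curve in $F\setminus d$ either separates $\partial'$ from $\lambda$ there or bounds a handle containing $d$. In the first case it meets $c'$, because $c'$ misses $d$ and runs from $\partial'$ to $\lambda$. In the second case it meets $c'$, because $P_c$ contains both $\partial'$ and $d$. The arcs of $c'\cap F$ thus fill $F\setminus d$. Only finitely many curves in $F\setminus d$ meet them at most $2\nu$ times, a contradiction.

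Hence $a_i'$ is adjacent to $c'$ for all but finitely many $i$. Lemma \ref{lem-nu} now gives $\nu=1$ and $m(c,a)=1$. By (\ref{eq-m}), $a'$ and $c'$ are disjoint. If they are not adjacent, then as above they have a common side $d$, which is non-peripheral in $F$. The curve $d$ is homotopic to the union of $c'$ and an interval of $\partial'$. This union meets $\lambda$ in exactly two points, so it must form a bigon with $\lambda$. The bigon does not lie in $L$ since $c'\cap L$ is essential. It therefore lies in $F$, and $d$ is homotopic into $L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-tight}]
By Lemmas \ref{lem-torus} and \ref{lem-adj}, the map $x\mapsto x'$ is an injective simplicial map from $\call(X,\partial)$ into $\call(X')$. For $x\in\lk(c)$, the fiber containing $x$ and the region $X-c-x$ determine each other. By (\ref{eq-cut}), so do the fiber containing $x'$ and the subsurface $L_{cx}$. Since $\Phi$ is injective, Proposition \ref{prop-l} applies, and $\delta(X)\geq 0$.

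If $\delta(X)=0$, then straightening the embedding given there, we obtain a homeomorphism $H_X$ onto a domain $D$ dense in $X'$ with $H_X(x)=x'$ for all $x$. Let $\gamma\in\Gamma_X$. We have $f(\gamma)x'=(\gamma x)'$ by Lemma \ref{lem-Phi} (i). The sides of the loops $x'$ fill $D$, so $f(\gamma)$ preserves $D$. The mapping class $\gamma^{-1}H_X^{-1}f(\gamma)H_X$ fixes all loops of $\call(X,\partial)$. Each non-separating curve in $X$ is the only common side of two such loops, and so is fixed as well. As these curves are dense among projective measured laminations, all curves in $X$ are fixed, and the mapping class is trivial.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\begin{lem}\label{lem-j}
There is an integer $j\geq h$ with $2j+1\leq g$ such that all regions of types $(j,j+1)$, $(j,j)$ and $(j+1,j)$ are balanced and satisfy $\delta=0$.
\end{lem}

\begin{proof}
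Put $l=0$ under condition (a), and $l=\rho-1$ under condition (b). In both cases $k-l>h+l$, since $k-h=g-1-\rho$. For $0\leq i\leq l$, the regions of type $(h+i,k-i)$ disjoint from $\partial S$ are balanced, by Lemmas \ref{lem-chain} and \ref{lem-large}. Let $\mu_i$ be the minimum of $\delta$ on them.

We claim that $\mu_l\geq 0$. Under (a), this is Lemma \ref{lem-count}. Under (b), we have $\mu_0\geq 1-\rho$. For $i\geq 1$, take a region $X$ attaining $\mu_i$. For adjacent loops $x$, $y$ in $X$, we have
\[\mu_{i-1}\leq\delta(X-x-y)\leq\delta(X-x)\leq\delta(X)=\mu_i.\]
Either $\mu_i\geq\mu_{i-1}+1$, or $X$ is tight and $\mu_i\geq 0$ by Proposition \ref{prop-tight}. The claim follows.

Put $j=h+l$, so that $2j+1\leq h+k\leq g$. If $U$ has one of the three types, then Lemma \ref{lem-chain} joins both $U$ and $U^c$ to regions of type $(h+l,k-l)$ disjoint from $\partial S$. All regions in these sequences are balanced. Hence $\delta(U)\geq 0$ and $\delta(U^c)\geq 0$, and both vanish by Lemma \ref{lem-Phi} (iii).
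\end{proof}

We call a region containing $\partial S$ a {\it top region} if it has type $(j+1,j)$, and a {\it middle region} if it has type $(j,j)$. Each top region $X$ is tight with $\delta(X)=0$, and we fix a homeomorphism $H_X$ as in Proposition \ref{prop-tight}. For a possibly peripheral curve $e$ in $X$, let $[X,e]$ be the pair consisting of the geodesic homotopic to $H_X(e)$ and the sign telling whether $H_X$ preserves the orientation.

\begin{lem}\label{lem-compat}
Let $W$ be a middle region contained in top regions $X_1$ and $X_2$. Then $[X_1,e]=[X_2,e]$ for any curve $e$ in $W$. If $j=0$, the same holds for any component $e$ of $\partial W$.
\end{lem}

\begin{proof}
The active domains of $f(\Gamma_W)$ lie in $\Phi(X_i)$, where the action is described by Proposition \ref{prop-tight}. Thus there is exactly one of them, and up to isotopy, both $H_{X_1}$ and $H_{X_2}$ send the interior of $W$ onto it. The two restrictions differ by a mapping class of $W$ commuting with $\Gamma_W$. By Lemma \ref{lem-central}, this class fixes all curves in $W$ and preserves the orientation. If $j=0$, then $Y$ is planar, so $\rho\geq 2$ and $g\geq 4$. The surface $W$ is then planar with at least five boundary components, and the class is trivial.
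\end{proof}

\begin{lem}\label{lem-well}
For a non-separating curve $e$ in $S$, the pair $[X,e]$ is the same for all top regions $X$ in which $e$ is non-separating.
\end{lem}

\begin{proof}
Consider the double of a disk with $g$ holes arranged in a horizontal row. Let $b_i$ be the boundary of the $i$-th hole, and let $c_i$ be the double of the segment from the $i$-th hole to the next. Let $u_i$ and $v_i$ be the doubles of the segments from the $i$-th hole to the outer circle, upward and downward, respectively. We realize $S$ by removing $p$ open disks from the pair of pants bounded by $u_1$, $c_1$ and $u_2$, and write $\Pi$ for what remains of that pair of pants. We may assume that $e=u_1$, which is isotopic to $v_1$.

The curves
\[v_{j+1},\ c_{j+1},\ \ldots,\ c_{g-j-1},\ u_{g-j}\]
bound a middle region $W_0$ containing $\Pi$. The curve $e$ is non-peripheral in $W_0$ if $j\geq 1$, and is a component of $\partial W_0$ if $j=0$.

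Let $G$ be the stabilizer of the oriented curve $e$ in $\PMod(S)$. For $w\in G$, Lemma \ref{lem-compat} shows that $[X,e]$ is the same for all top regions $X$ containing $wW_0$. We denote this value by $[w]$.

The group $G$ is generated by the twists about the $u_i$, the $c_i$, the $b_i$ with $i\geq 2$, and the curves in $\Pi$. Indeed, these curves include $e$ and a standard system in $S$ cut along $e$. Each of them, say $d$, either can be made disjoint from $\partial W_0$, or meets exactly two components of $\partial W_0$, once each. In the first case $t_dW_0=W_0$. In the second case, a regular neighborhood of $W_0\cup d$ is a top region containing $W_0$ and $t_d^{\pm 1}W_0$. Hence $[wt_d^{\pm 1}]=[w]$ for any $w\in G$, and $[w]$ is constant.

A regular neighborhood $X_0$ of $W_0\cup b_{j+1}$ is a top region containing $e$ and $b_1$. Let $X$ be any top region in which $e$ is non-separating. There is $w\in\PMod(S)$ with $wX_0=X$ and $we=e$. The element $(t_et_{b_1})^3$ preserves $X_0$ and reverses $e$, so we may take $w$ in $G$. Then $[X,e]=[w]=[1]$.
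\end{proof}

For each non-separating curve $e$ in $S$, we can now put $\theta(e)=H_X(e)$ and $\tau(e)=H_Xt_eH_X^{-1}$, where $X$ is any top region in which $e$ is non-separating. The curve $\theta(e)$ is non-separating, and $\tau(e)$ is a left or right Dehn twist about it. By Proposition \ref{prop-tight},
\begin{equation}\label{eq-fill}
\Phi(X)\textrm{ is the smallest subsurface containing }\theta(e)\textrm{ for all }e\textrm{ non-separating in }X.
\end{equation}

Any two curves of a standard system in $S$ are non-separating in a region of genus one whose complement has genus at least $g-2$. Indeed, if they meet, they lie in a handle. If they are two of the $m_i$, they lie in the union of a neighborhood of $b_1$ and the pairs of pants between the $m_i$. Otherwise their union is non-separating, and we take a regular neighborhood of it and of a curve meeting each of them once. Since $j\leq g-2$, Lemma \ref{lem-chain} applied to the complement shows that such a region lies in a top region.

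Equality (\ref{eq-tau}) therefore holds for all translates of pairs in a standard system. By Lemma \ref{lem-propagate}, it holds for all pairs. In particular,
\begin{equation}\label{eq-theta}
\theta(t_e^{\pm 1}d)=\tau(e)^{\pm 1}\theta(d)
\end{equation}
for any non-separating curves $e$ and $d$. If $e$ and $d$ are disjoint, then $\tau(e)$ fixes $\theta(d)$, so $\theta(e)$ and $\theta(d)$ are disjoint.

We note that an element of $\Mod^*(S)$ fixing all top regions is trivial. Indeed, it fixes the $\PMod(S)$-orbit of a multicurve, which is dense among projective measured laminations, and we have $g\geq 3$.

The map $\theta$ is injective. For if $\theta(e)=\theta(d)$, then $\tau(e)=\tau(d)^{\varepsilon}$ with $\varepsilon=\pm 1$. By (\ref{eq-fill}) and (\ref{eq-theta}), we have $\Phi(t_eX)=\Phi(t_d^{\varepsilon}X)$ for all top regions $X$. Since $\Phi$ is injective, $t_e=t_d^{\varepsilon}$ and thus $e=d$.

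By Theorem \ref{thm-irmak}, $\theta$ is induced by some $\gamma_0\in\Mod^*(S)$. By (\ref{eq-fill}), we have $\Phi(X)=\gamma_0X$ for all top regions $X$. For any $\gamma\in\Gamma$, Lemma \ref{lem-Phi} (i) gives $f(\gamma)\gamma_0X=\gamma_0\gamma X$ for all $X$, and hence $f(\gamma)=\gamma_0\gamma\gamma_0^{-1}$.

Finally, each top region is the support of a partial pseudo-Anosov element of $\Gamma$. An element centralizing $\Gamma$ thus fixes all top regions and is trivial. This proves the uniqueness of $\gamma_0$. \qed

\section{Proofs of the corollaries}\label{sec-cor}

We first explain how the co-Hopfian property follows. Let $\Gamma$ have finite index in $N$, and suppose that $\gamma_0\Gamma\gamma_0^{-1}\subset\Gamma$. For some $n\geq 1$, the element $\gamma_0^n$ lies in $\PMod(S)$ and so normalizes $N$. The subgroup $\gamma_0^n\Gamma\gamma_0^{-n}$ of $\Gamma$ has the same index in $N$ as $\Gamma$, and is thus equal to $\Gamma$. It follows that $\gamma_0\Gamma\gamma_0^{-1}=\Gamma$.

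\begin{proof}[Proof of Corollary \ref{cor-closed}]
For (i), choose an $N$-large region $Y$ of least rank. We have $r(Y)\leq g-2$, so condition (a) holds with $M=N$.

For (ii), we recall the definition of $\hat g(N)$ in \cite{bm-meta}. It is the least genus of a subsurface $Y$ with connected boundary for which there are a pure element $\gamma\in N$ and a connected subsurface $Q\subset Y$ with the following property: one Nielsen--Thurston component of $\gamma$ is supported non-peripherally in $Q$, and the others are supported outside $Q$. Such a $\gamma$ sends some curve $e$ in $Q$ to a different curve in $Q$. The element $[\gamma,t_e]=t_{\gamma e}t_e^{-1}$ of $N$ is supported in $Y$ and has infinite order there. By Lemma \ref{lem-large}, $Y$ is $N$-large, and $r(Y)=2\hat g(N)-1\leq g-2$. By (i), any isomorphism between finite index subgroups of $N$ is the conjugation by a unique element of $\Mod^*(S)$. This proves (ii).
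\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-johnson}]
Let $Y$ be a region homeomorphic to $S_{1,2}$ and disjoint from $\partial S$. Two distinct separating curves in $Y$ intersect, and they bound handles. Large powers of the twists about them generate a non-abelian free subgroup of $\calk(S)$ which injects into $\Mod^*(Y)$. By hypothesis, this subgroup meets $N$ non-trivially. Hence $Y$ is $N$-large by Lemma \ref{lem-large}, and $\rho=2$. Assertion (ii) follows from condition (b).

A region of rank one supporting a pseudo-Anosov element is a handle. Such an element acts non-trivially on the homology of the closed surface obtained by capping $\partial S$, whereas $\cali(S)$ acts trivially. All $\cali(S)$-large regions thus have rank at least two, and assertion (i) follows from condition (a) with $M=\cali(S)$.
\end{proof}

\begin{rem}\label{rem-sharp}
Let $S$ be closed with $g\geq 3$, and let $Y$ be a planar region with $g+1$ boundary components. Then $Y^c$ is a translate of $Y$, and $|\chi(Y)|=|\chi(S)|/2$. Comparing ranks, we see that any translate of $Y$ other than $Y$ and $Y^c$ overlaps both of them. Theorem 1.1 of \cite{cmm} therefore applies to a partial pseudo-Anosov element with support $Y$. It shows that the normal closure in $\PMod(S)$ of a suitable power is a free product of copies of $F_\infty\times F_\infty$, where $F_\infty$ is the free group of countably infinite rank. This group is not co-Hopfian. The strict inequality in Corollary \ref{cor-closed} (i) thus cannot be relaxed.
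\end{rem}

\end{document}
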